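# Every closed almost contact manifold carries a $B_n$-generalized complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porti and Rubio proved that every closed orientable 3-manifold carries a $B_3$-generalized complex structure. We solve the existence problem in every odd dimension: a closed $(2n+1)$-manifold carries a $B_{2n+1}$-generalized complex structure if and only if it is almost contact. The same method gives an ordinary generalized complex structure on the product of any two closed almost contact manifolds. In dimension three we determine exactly which links, with which multiplicities, are type-change loci.

## 1. Introduction

### Previous results

$B_n$-generalized complex structures were introduced by Rubio [R]. In odd dimensions they include cosymplectic and normal almost contact structures. The best general existence theorem I know is the following.

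> **Theorem (Porti–Rubio [PR]).** Every closed orientable 3-manifold admits a stable $B_3$-generalized complex structure with exactly two type-change curves.

Their proof uses Dehn surgery, and they ask whether the type-change locus can be connected. In odd dimensions at least five I know only of special examples, such as the two classical families and products of lower-dimensional examples with generalized complex manifolds.

For ordinary generalized complex structures on products, Morimoto [Mor] showed that a product of two *normal* almost contact manifolds is complex. Torres and Yazinski [TY] treated products of a circle with various 3-manifolds.

### New results

A manifold $M^{2n+1}$ is *almost contact* if $TM$ is the sum of a complex vector bundle and a trivial real line bundle. All generalized structures in this paper are untwisted.

**Theorem A.** *A closed manifold $M^{2n+1}$ admits a $B_{2n+1}$-generalized complex structure if and only if it is almost contact.*

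*The structure can be chosen to have a global spinor with degree-zero part $s_0s_1\cdots s_n$, where $(s_j)_{j\in I}:M\to\mathbb C^I$ is transverse to $0$ for every nonempty $I\subset\{0,\dots,n\}$.*

These structures are therefore cosymplectic, up to generalized diffeomorphism, away from $n+1$ codimension-two submanifolds with normal crossings. For $n=1$ the two submanifolds are disjoint, so the structure is stable. This recovers the existence statement of [PR], since orientable 3-manifolds are parallelizable. For $n\ge2$ I do not claim that the crossings can be removed.

For example, by [Gr], a closed orientable 5-manifold admits a $B_5$-generalized complex structure exactly when its integral Stiefel–Whitney class $W_3$ vanishes.

**Theorem B.** *The product of any two closed almost contact manifolds admits a generalized complex structure in the ordinary sense [Gu]. In particular, for closed $M$, the manifold $M\times S^1$ is generalized complex if and only if it is almost complex.*

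Now let $M$ be a closed connected orientable 3-manifold. If a $B_3$-generalized complex structure is not everywhere of type one, its type-one locus is a link. The degree-zero part of the spinor vanishes to a finite order along each component (Lemma 5.1). We call this order the *multiplicity*. The structure is stable exactly when all multiplicities are $1$.

**Theorem C.** *A nonempty link $L=L_1\cup\dots\cup L_q\subset M$ with multiplicities $m_j\ge1$ is the type-change locus of a $B_3$-generalized complex structure if and only if:*

1. *the exterior of $L$ fibres over the circle;*
2. *there is a relation $\sum x_j[L_j]=0$ in $H_1(M;\mathbb R)$ with $x_j\ne0$ whenever $m_j=1$;*
3. *$\sum m_j\ge2$.*

**Corollary D.** *For $q\ge1$, the manifold $M$ has a stable structure with exactly $q$ type-change curves if and only if $q\geq 2$. It always has a $B_3$-generalized complex structure with exactly one type-change curve, of multiplicity two.*

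This answers the question of [PR]: a connected locus is never possible for stable structures, and is always possible without stability. Porti and Rubio have announced work on local invariants in dimension three, and I claim no priority for the residue obstruction (3) taken by itself.

### Method

We choose a contact form by [BEM] and approximately holomorphic functions $s_j$ by the contact version [IMP, Moh] of Donaldson's theory [D]. The spinor is an explicit polynomial in $s_j$, $ds_j$ and the differential of the contact form. Its integrability is automatic, and its nondegeneracy reduces to linear algebra.

The use of the rapid rotation of the $s_j$ along the Reeb flow comes from Giroux and Mohsen [Gi]. The space $\mathcal A$ in §3.2 is a pointwise version of the elliptic tangent bundle of [CG, CKW].

## 2. Preliminaries

We follow the conventions of [PR]. Let $\dim M=d=2n+1$ and $E=TM\oplus\mathbb R\oplus T^*M$. For $v=X+f+\phi\in E_{\mathbb C}$ and a complex form $\rho=\rho_0+\dots+\rho_d$, put
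$$\langle v,v\rangle=\phi(X)+f^2,\qquad v\cdot\rho=\iota_X\rho+f\tau\rho+\phi\wedge\rho,$$
where $\tau=(-1)^{\deg}$. Then $v\cdot v\cdot\rho=\langle v,v\rangle\rho$. So the annihilator of a nonzero $\rho$ is isotropic and has dimension at most $d$. If equality holds, $\rho$ is *pure*.

The spinor pairing is $(\rho,\psi)=[(\tau\rho)^\top\wedge\psi]_d$, where $\top$ reverses the order of factors.

A *$B_d$-generalized complex structure* is a line bundle $K\subset\wedge^\bullet T^*_{\mathbb C}M$ whose local generators $\rho$ are pure, satisfy $(\rho,\bar\rho)\neq0$, and are *integrable*: $d\rho=v\cdot\rho$ for a smooth section $v$. The *type* at a point is the lowest degree occurring in $\rho$. The structure is *stable* if $\rho_0$ vanishes transversely.

Where $\rho_0\ne0$, purity means that
$$\rho=\rho_0\,(1+\alpha)\wedge e^{\beta}\tag{2.1}$$
for a complex 1-form $\alpha$ and a complex 2-form $\beta$. Since $(\tau\rho)^\top=\rho_0(1-\alpha)\wedge e^{-\beta}$,
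$$(\rho,\bar\rho)=c_n|\rho_0|^2\,\operatorname{Im}\alpha\wedge(\operatorname{Im}\beta)^n,\qquad c_n=\frac{(-2i)^{n+1}}{n!}.\tag{2.2}$$

The spinor (2.1) is integrable if and only if $d\alpha=d\beta=0$. Indeed, integrability is unchanged by rescaling, and for $\psi=(1+\alpha)\wedge e^\beta$ we have
$$v\cdot\psi=(f+\alpha(X))e^\beta+(\phi+\iota_X\beta-f\alpha)\wedge\psi .$$
This vanishes as soon as its parts of degree $0$ and $1$ do, and $d\psi$ has no such parts.

**Lemma 2.1.** *Let $\rho$ be a smooth form with $(\rho,\bar\rho)\ne0$ everywhere. Suppose that on a dense open set it has the form (2.1) with $\alpha,\beta$ closed. Then $\rho$ defines a $B_d$-generalized complex structure.*

*Proof.* The kernel of the bundle map $v\mapsto v\cdot\rho$ has dimension at most $d$ everywhere and exactly $d$ on a dense set. By upper semicontinuity it has dimension $d$ everywhere. So $\rho$ is pure, and the image of the map is a smooth subbundle. The form $d\rho$ lies in this subbundle on a dense set, hence everywhere. A smooth splitting gives $v$. ∎

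The same proof applies to ordinary generalized complex structures, with $E=TM\oplus T^*M$ and $\rho=\rho_0e^\beta$.

**Lemma 2.2** (cf. [R]). *A $B_{2n+1}$-generalized complex manifold is almost contact.*

*Proof.* Let $\Lambda$ be the annihilator of $K$. The condition $(\rho,\bar\rho)\ne0$ means $\Lambda\cap\bar\Lambda=0$ [R]. Since $\Lambda$ is maximal isotropic, $\Lambda\oplus\bar\Lambda$ is nondegenerate. It is the complexification of a real subbundle $E'\subset E$ with an orthogonal complex structure.

Both indices of $E'$ are even, and $E$ has signature $(2n+2,2n+1)$. So $E'$ has signature $(2n+2,2n)$, and the line $E'^\perp$ is negative.

Choose a maximal negative definite complex subbundle $E'_-\subset E'$. Then $E'_-\oplus E'^\perp$ meets the positive semidefinite bundle $\mathbb R\oplus T^*M$ trivially, so it projects isomorphically onto $TM$. Finally, $(\rho,\bar\rho)$ is determined up to a positive factor. Hence $M$ is orientable and $E'^\perp$ is trivial. ∎

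## 3. Proof of Theorem A

By Lemma 2.2, only existence remains. We use two published theorems.

**Theorem 3.1** (Borman–Eliashberg–Murphy [BEM]). *Every closed almost contact manifold admits a contact form.*

Fix a contact form $\lambda$ on $M$, with Reeb field $R_\lambda$ and $\xi=\ker\lambda$. Identify $M$ with $\{0\}\times M$ in the symplectization $(\mathbb R\times M,d(e^u\lambda))$. Fix a compatible almost complex structure preserving $\xi$ along $M$, and use the associated metric.

For an integer $k>0$, let $\nabla=d-2\pi ike^u\lambda$ act on $\mathbb C^r$-valued functions, and let $\bar\partial$ be its antilinear part. Call a function $s$ on the symplectization *$C$-bounded* if
$$|\nabla^ms|\le Ck^{m/2}\quad(m=0,1,2),\qquad|\nabla^m\bar\partial s|\le Ck^{m/2}\quad(m=0,1).$$

For a real linear map $T$ between Euclidean spaces, put $\operatorname{ms}(T)=\min_{|y|=1}|T^*y|$. This is 1-Lipschitz in $T$, and it is positive exactly when $T$ is onto. Call $s$ *$\eta$-transverse* if
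$$\max\{|s(x)|,\ k^{-1/2}\operatorname{ms}(\nabla s|_{\xi_x})\}\ge\eta\qquad\text{for all }x\in M.$$

**Theorem 3.2** (Ibort–Martínez-Torres–Presas [IMP], in the form of Mohsen [Moh, §§2.2–2.3]). *Given $r\ge1$ and $C,\varepsilon>0$, there are $\eta>0$ and $k_0$ with the following property. For $k\ge k_0$ and every $C$-bounded $\mathbb C^r$-valued $s$, there is an $\varepsilon$-bounded $s'$ such that $s+s'$ is $\eta$-transverse.*

### 3.1. The functions and their jets

Start with $s=0$, valued in $\mathbb C^{n+1}$. Apply Theorem 3.2 successively to $s_I=(s_j)_{j\in I}$ for each nonempty $I\subset\{0,\dots,n\}$. At each step take $\varepsilon$ less than half of every transversality constant already obtained, so that the earlier estimates survive with their constants halved.

After finitely many steps we have constants $C,\eta>0$ independent of $k$ and, for every large $k$, a $C$-bounded $s=(s_0,\dots,s_n)$ with every $s_I$ $\eta$-transverse. Restrict $s$ to $M$.

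Let $V=\mathbb RR\oplus\mathbb C^n$. Let $\omega_0$ be the standard symplectic form of $\mathbb C^n$, extended by $\iota_R\omega_0=0$. A *jet* is a pair $(z,\ell)$ with $z\in\mathbb C^{n+1}$ and $\ell:V\to\mathbb C^{n+1}$ real linear. Its *defect* is
$$|\ell(R)-iz|+|\text{antilinear part of }\ell|_{\mathbb C^n}|.$$

For $x\in M$ choose an isomorphism $\Phi:V\to T_xM$ that sends $R$ to $R_\lambda/(2\pi k)$ and maps $\mathbb C^n$ to $\xi_x$ by $k^{-1/2}$ times a unitary map. Then $\Phi^*(k\,d\lambda)=\omega_0$. The *jet of $s$ at $x$* is $(z,\ell)=(s(x),ds\circ\Phi)$.

We have $ds=\nabla s$ on $\xi$, and
$$\ell(R)=iz+\frac{\nabla_{R_\lambda}s}{2\pi k}=iz+O(k^{-1/2}).$$
So, uniformly in $x$, the jets of $s$ have defect $O(k^{-1/2})$. They also lie in a compact set independent of $k$:
$$\mathcal C=\big\{(z,\ell):\ |z|,|\ell|\le C',\quad \max\{|z_I|,\operatorname{ms}(\ell_I|_{\mathbb C^n})\}\ge\eta\ \text{ for all }I\neq\emptyset\big\}.$$
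Let $\mathcal C_0\subset\mathcal C$ be the compact set of jets of defect zero.

### 3.2. A polynomial spinor

Fix a complex linear form $a$ and a complex alternating 2-form $b$ on $\mathbb C^{n+1}$. For a jet with all $z_j\ne0$, let $\ell/z:V\to\mathbb C^{n+1}$ have components $\ell_j/z_j$. Put
$$\rho(z,\ell)=z_0\cdots z_n\,\big(1+(\ell/z)^*a\big)\wedge\exp\big((\ell/z)^*b+i\omega_0\big).\tag{3.1}$$
Each 1-form $\ell_j/z_j$ occurs at most once in each term of the expansion. Hence (3.1) extends to a polynomial on the space of all jets. So does $\Pi(z,\ell)=(\rho,\bar\rho)$.

Write $I(z)=\{j:z_j=0\}$. Call a jet *transverse* if $\ell_{I(z)}:V\to\mathbb C^{I(z)}$ is onto. Transverse jets form an open set containing $\mathcal C$. For such a jet define
$$\mathcal A=\{(v,w)\in V\oplus\mathbb C^{n+1}:\ \ell_j(v)=z_jw_j\text{ for all }j\}.$$
The map $(v,w)\mapsto(\ell_j(v)-z_jw_j)_j$ is onto. So the spaces $\mathcal A$ form a real vector bundle of rank $2n+1$ over the set of transverse jets.

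We pull back forms on $V$ and on $\mathbb C^{n+1}$ to $\mathcal A$ by the two projections, and set
$$\sigma=\operatorname{Im}a,\qquad\omega=\omega_0+\operatorname{Im}b\qquad\text{on }\mathcal A.$$

**Lemma 3.3.** *At a transverse jet, $\Pi\ne0$ if and only if $\sigma\wedge\omega^n\ne0$ on $\mathcal A$.*

*Proof.* Let $I=I(z)$ at the given jet. Complete the covectors $\operatorname{Re}\ell_j,\operatorname{Im}\ell_j$ $(j\in I)$ to a basis of $V^*$ by $u_1,\dots,u_p$. Keeping $I$ and the $u_i$ fixed, define for all nearby jets
$$\nu=\bigwedge_{j\in I}(i\,\ell_j\wedge\bar\ell_j)\wedge u_1\wedge\dots\wedge u_p,\qquad
\hat\nu=\bigwedge_{j\in I}(i\,w_j\wedge\bar w_j)\wedge u_1\wedge\dots\wedge u_p.$$

The form $\nu$ is a volume form on $V$, and $\hat\nu$ is a volume form on $\mathcal A$. To see the latter, suppose $(v,w)\in\mathcal A$ has $w_I=0$ and all $u_i(v)=0$. Then $\ell_I(v)=0$, so $v=0$. It follows that $w_j=0$ for $j\notin I$ as well.

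Write $\sigma\wedge\omega^n=g\hat\nu$, where $g$ is a continuous function of the jet. When all $z_j\ne0$, projection identifies $\mathcal A$ with $V$, and $\nu=\prod_{j\in I}|z_j|^2\,\hat\nu$. Then (2.2) gives
$$\Pi=c_n\,g\prod_{j\notin I}|z_j|^2\ \nu .$$
By continuity this identity also holds at the given jet. ∎

### 3.3. The choice of $a$ and $b$

Let $\mathbf 1=(1,\dots,1)$. Choose a complex linear form $\gamma$ and a complex alternating 2-form $b_0$, both pulled back from $\mathbb C^{n+1}/\mathbb C\mathbf 1$, such that for every proper subset $I\subset\{0,\dots,n\}$,
$$w\in\mathbb C^I,\quad\gamma(w)=0,\quad b_0(w,\mathbb C^I)=0\quad\Longrightarrow\quad w=0.\tag{3.2}$$

Such a pair exists. For each $I$, condition (3.2) is Zariski open. It is also nonempty: the coordinate subspace $\mathbb C^I$ injects into the quotient, and it carries a 2-form with kernel of dimension at most one, on which $\gamma$ can be taken injective. Finitely many nonempty Zariski open subsets of a vector space have a common point.

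Write $\gamma=\gamma_1+i\gamma_2$ with $\gamma_1,\gamma_2$ real.

Over $\mathcal C_0$, the vector $\hat R=(R,i\mathbf 1)$ lies in $\mathcal A$, because $\ell(R)=iz$. Thus
$$\mathcal A=\mathbb R\hat R\oplus\mathcal H,\qquad\mathcal H=\{(v,w)\in\mathcal A:v\in\mathbb C^n\}.$$
Since $\ell|_{\mathbb C^n}$ is complex linear, $\mathcal H$ is a complex vector bundle of rank $n$ over $\mathcal C_0$.

**Lemma 3.4.** *The form $\omega_*=\omega_0+\operatorname{Im}b_0+\gamma_1\wedge\gamma_2$ is nondegenerate on $\mathcal H$.*

*Proof.* Let $h=(v,w)$ lie in its kernel. Since $b_0(w,iw)=0$,
$$0=\omega_*(h,ih)=|v|^2+|\gamma(w)|^2.$$
So $v=0$ and $\gamma(w)=0$. The equations of $\mathcal A$ now give $w\in\mathbb C^I$, where $I=I(z)$. This subset is proper, because $\ell_I$ maps $\mathbb C^n$ onto $\mathbb C^I$.

For every $w'\in\mathbb C^I$, the vector $(0,w')$ lies in $\mathcal H$, and
$$0=\omega_*(h,(0,w'))=\operatorname{Im}b_0(w,w').$$
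Replacing $w'$ by $iw'$ shows that $b_0(w,\mathbb C^I)=0$. By (3.2), $w=0$. ∎

**Proposition 3.5.** *Let $w_0$ be the zeroth coordinate of $\mathbb C^{n+1}$, and put*
$$a=\gamma+\delta w_0,\qquad b=b_0+\delta\,w_0\wedge\gamma .$$
*For all sufficiently small $\delta>0$, the polynomial $\Pi$ has no zero on $\mathcal C_0$.*

*Proof.* Identify $\mathbb R\oplus\mathcal H$ with $\mathcal A$ by $(t,h)\mapsto\delta^{-1}t\hat R+h$. The forms $\omega_0,\gamma,b_0$ annihilate $\hat R$, so they become forms on $\mathcal H$ independent of $\delta$. The form $\delta w_0$ becomes $i\,dt+\delta w_0|_{\mathcal H}$.

As $\delta\to0$, the forms $\sigma$ and $\omega$ therefore converge, uniformly over the compact set $\mathcal C_0$, to
$$\sigma'=dt+\gamma_2,\qquad\omega'=\omega_0+\operatorname{Im}b_0+dt\wedge\gamma_1=\omega_*+\sigma'\wedge\gamma_1 .$$
By Lemma 3.4,
$$\sigma'\wedge\omega'^{\,n}=\sigma'\wedge\omega_*^n=dt\wedge\omega_*^n\ne0.$$
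So $\sigma\wedge\omega^n\neq0$ over $\mathcal C_0$ for small $\delta$. Now apply Lemma 3.3. ∎

### 3.4. End of the proof

Fix $\delta$ as in Proposition 3.5. It does not depend on $k$. The compact set $\mathcal C\cap\{\Pi=0\}$ misses $\mathcal C_0$, so the defect has a positive lower bound on it. The jets of $s$ lie in $\mathcal C$ and have defect $O(k^{-1/2})$. Hence, for large $k$, $\Pi$ is nonzero at every jet of $s$.

Fix such a $k$. Let $a_j$ and $b_{ij}$ be the coefficients of $a$ and $b$, and set
$$\rho=s_0\cdots s_n\Big(1+\sum_ja_j\frac{ds_j}{s_j}\Big)\wedge\exp\Big(\sum_{i<j}b_{ij}\frac{ds_i}{s_i}\wedge\frac{ds_j}{s_j}+ik\,d\lambda\Big).$$
After expansion this is a smooth form on $M$. At each point $\Phi^*\rho$ is the polynomial (3.1), so $(\rho,\bar\rho)\ne0$ everywhere.

Every $s_I$ is transverse to $0$. In particular $\{s_0\cdots s_n\ne0\}$ is dense, and there $\rho$ has the form (2.1) with $\alpha,\beta$ closed. Lemma 2.1 completes the proof of Theorem A. ∎

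## 4. Proof of Theorem B

Let $\dim M_i=2n_i+1$ for $i=1,2$, and put $n=n_1+n_2$. Choose contact forms $\lambda_i$, and on each factor take the functions of §3.1 with the same $k$. On a circle $\mathbb R/\mathbb Z$ one can simply use $\lambda=dt$ and $s_0=e^{2\pi ikt}$.

Work with pairs of jets, and take the direct sums of the two copies of $V$, $\omega_0$, $\mathcal A$ and $\mathcal H$. The sets $\mathcal C$ and $\mathcal C_0$ are replaced by the corresponding products. For a complex 2-form $b$ on $\mathbb C^{n_1+1}\oplus\mathbb C^{n_2+1}$, replace (3.1) by the polynomial
$$\Big(\prod_jz_j\Big)\exp\big((\ell/z)^*b+i\omega_0\big),\tag{4.1}$$
where $j$ runs over all $n+2$ coordinates.

The Mukai pairing of $\rho_0e^\beta$ with its conjugate is a nonzero constant times $|\rho_0|^2(\operatorname{Im}\beta)^{n+1}$. So the proof of Lemma 3.3 shows that, at a pair of transverse jets, (4.1) pairs nontrivially with its conjugate exactly when $\omega=\omega_0+\operatorname{Im}b$ is nondegenerate on $\mathcal A$.

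Choose $\gamma,b_0$ on $(\mathbb C^{n_1+1}/\mathbb C\mathbf 1)\oplus(\mathbb C^{n_2+1}/\mathbb C\mathbf 1)$ satisfying (3.2) for all subspaces $\mathbb C^{I_1}\oplus\mathbb C^{I_2}$ with both $I_i$ proper. These subspaces inject into the quotient, so this is possible as before. Lemma 3.4 holds with the same proof.

Let $e_i$ be the zeroth coordinate of the $i$-th block, and put
$$b=b_0+\delta(e_1-ie_2)\wedge\gamma+i\delta^2e_1\wedge e_2 .$$
Over $\mathcal C_0$, identify $\mathbb R^2\oplus\mathcal H$ with $\mathcal A$ by
$$(t_1,t_2,h)\mapsto\delta^{-1}(t_1\hat R_1+t_2\hat R_2)+h.$$
As $\delta\to0$ we have $\delta e_j\to i\,dt_j$. So $\omega$ converges uniformly to
$$\omega_0+\operatorname{Im}b_0+dt_1\wedge\gamma_1+dt_2\wedge\gamma_2-dt_1\wedge dt_2
=\omega_*-(dt_1+\gamma_2)\wedge(dt_2-\gamma_1).$$
The top power of this form is $-(n+1)\,dt_1\wedge dt_2\wedge\omega_*^n\ne0$.

Choose $\delta$ small and then $k$ large. As in §3.4, substitute the functions, their differentials and $k(d\lambda_1+d\lambda_2)$ in (4.1). The result is a smooth spinor that pairs nontrivially with its conjugate everywhere. By the ordinary version of Lemma 2.1, it defines a generalized complex structure.

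For the last assertion, generalized complex manifolds are almost complex [Gu]. Conversely, an almost complex structure on $M\times S^1$ induces an almost contact structure on the cooriented hypersurface $M$. ∎

## 5. Type-change links in dimension three

Throughout this section, $M$ is a closed connected oriented 3-manifold. From the normal form of pure spinors [PR, §2.2] and the definition of the pairing,
$$\rho_0\rho_3=\rho_1\wedge\rho_2,\qquad(\rho,\bar\rho)=2\operatorname{Re}(\rho_0\bar\rho_3-\rho_1\wedge\bar\rho_2).\tag{5.1}$$
For a link $L$, write $U=M\setminus L$, and let $Y$ be its compact exterior.

### 5.1. Structure near the locus

**Lemma 5.1.** *Near a zero of $\rho_0$ there are coordinates $(z,t)\in\mathbb C\times\mathbb R$ and a generator of $K$ such that $\rho_1=dz$ and $\rho_0$ is a holomorphic function of $z$. Hence either $\rho_0\equiv0$ on $M$, or its zero set is a link, with a finite multiplicity along each component.*

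*Proof.* At a zero of $\rho_0$, (5.1) shows that $\rho_1\neq0$, that $\rho_1$ divides $\rho_2$, and then that $\rho_1\wedge\bar\rho_1\ne0$.

The parts of $d\rho=(X+f+\phi)\cdot\rho$ of degrees $0$ and $2$ are
$$0=\rho_1(X)+f\rho_0,\qquad d\rho_1=\iota_X\rho_3+f\rho_2+\phi\wedge\rho_1 .$$
With (5.1) they give $\rho_1\wedge d\rho_1=(\rho_1(X)+f\rho_0)\rho_3=0$.

Let $Z$ be a real vector field spanning the real kernel of $\rho_1$. Then $\rho_1\wedge\mathcal L_Z\rho_1=0$. So the complex line spanned by $\rho_1$ descends to the local orbit space of $Z$ and defines a complex structure there. Take an isothermal coordinate $z$ and rescale $\rho$ so that $\rho_1=dz$.

Where $\rho_0\ne0$, the form $dz/\rho_0$ is closed, so $d\rho_0\wedge dz=0$. The same equation holds in the interior of the zero set, and hence everywhere by continuity. Thus $\rho_0$ is a holomorphic function of $z$.

In particular, the interior of the zero set is both open and closed in $M$. The last assertion follows. ∎

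Suppose now that the zero set is a link $L$. On $U$ the forms $\alpha=\rho_1/\rho_0$ and $\beta=\rho_2/\rho_0$ are closed. By (2.2), $\sigma=\operatorname{Im}\alpha$ is nowhere zero.

**Lemma 5.2.** *A component of multiplicity $m$ has a neighbourhood*
$$(\Delta\times\mathbb R)\big/\big((z,t+1)\sim(\zeta z,t)\big),$$
*with $\Delta$ a disc, on which $\alpha=\alpha_0+c\,dt$ for a constant $c\in\mathbb C$. Here*

- *$\alpha_0=a\,dz/z$ with $a\ne0$, and $\zeta=1$, if $m=1$;*
- *$\alpha_0=(z^{-m}+a/z)\,dz$ and $\zeta^{m-1}=1$, if $m\ge2$.*

*Proof.* By Lemma 5.1, the component is a closed leaf of a transversely holomorphic foliation for which $\alpha$ is basic. On a transversal, $\alpha$ is a meromorphic germ with a pole of order $m$, and it is invariant under the holonomy $h$. The stated $\alpha_0$ is the classical normal form of such a germ (see [St, §6]).

Let $W$ be the holomorphic vector field with $\alpha_0(W)=1$. We claim that $h=\zeta\exp(-cW)$ for some $c$ and some $\zeta$ as in the statement. For $m=1$ this is clear, because $h$ is linear.

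Let $m\ge2$. Comparing leading terms shows that $\zeta=h'(0)$ satisfies $\zeta^{m-1}=1$. So $\zeta^{-1}h$ preserves $\alpha_0$ and is tangent to the identity.

For any germ $g$ with these two properties, the integral $\int_z^{g(z)}\alpha_0$ along the segment is constant in $z$. This constant is additive in $g$, and equals $c$ for $g=\exp(cW)$. If it vanishes, write $g(z)=z(1+u(z))$ to get
$$\frac{(1+u)^{1-m}-1}{1-m}+az^{m-1}\log(1+u)=0.$$
The left side is $u$ times a unit, so $u=0$. This proves the claim.

The kernel foliation of the model form has the same holonomy $\zeta\exp(-cW)$. So the two foliations are isomorphic near the closed leaf, by a map that is the identity on the transversal. This map matches the two basic forms. ∎

### 5.2. Necessity in Theorem C

**Condition (1).** In Lemma 5.2, the restriction of $\sigma$ to a small torus $|z|=\varepsilon$ is nowhere zero if $\operatorname{Im}c\ne0$, or if $m=1$ and $\operatorname{Re}a\ne0$.

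Suppose first that one of these holds at every component. Following Tischler [Ti], approximate $\sigma|_Y$ by a closed form with rational periods. This gives a map $Y\to S^1$ that is a submersion on $Y$ and on $\partial Y$, and hence a fibration.

Otherwise, at some component $\operatorname{Im}c=0$, and either $m\ge2$ or $a$ is purely imaginary. Then $\dot z=W(z)$ has a nonconstant solution, defined for all real times, that stays in a compact subset of $\Delta$. For $m=1$ take a circle. For $m\ge2$ put $y=z^{1-m}/(1-m)$. For large $r$ we have $|\dot y-1|\le\frac12$ on $|y|\ge r$. The solution with $y(0)=3ir$ therefore satisfies
$$|y(s)|\ge|3ir+s|-|s|/2\ge3r/2\qquad\text{for all real }s.$$

Near this component, the real flow of $W$ and the flow of $\partial_t$ commute and span $\ker\sigma$. So one leaf $S$ of $\ker\sigma$ is an orbit of $\mathbb R^2$. It has abelian fundamental group and universal cover $\mathbb R^2$.

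Near every component, the real vector field of $iW$ vanishes on $L$, and $\sigma$ takes the value $1$ on it off $L$. A partition of unity gives a smooth vector field on $M$ with the same two properties. It is complete on $U$.

Its flow identifies the universal cover $\widetilde U$ with $\widetilde S\times\mathbb R$, where $\widetilde S$ is a level set of a primitive of $\sigma$, chosen through a lift of a point of $S$. Thus $\widetilde S$ is connected and simply connected, so it is the universal cover of $S$. Its stabilizer $\pi_1S$ is the kernel of the period map $\pi_1U\to\mathbb R$.

It follows that $\widetilde U\cong\mathbb R^3$, so $Y$ is irreducible, and that $\pi_1Y$ is solvable. A compact orientable irreducible 3-manifold with nonempty toral boundary and solvable fundamental group is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle [EM; AFW, §1.11]. All three fibre over the circle.

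**Condition (2).** Let $p_j$ be the period of $\alpha$ on the oriented meridian of $L_j$. It is nonzero when $m_j=1$. For every closed 1-form $\phi$ on $M$, Stokes' theorem gives
$$0=\int_{\partial Y}\alpha\wedge\phi=\pm\sum_jp_j\int_{L_j}\phi .$$
So $\sum p_j[L_j]=0$. Take $x_j=\operatorname{Re}p_j+u\operatorname{Im}p_j$ for a generic $u\in\mathbb R$.

**Condition (3).** Suppose $L$ is a knot of multiplicity one. Choose a generator $\rho$ near $L$, and use coordinates $z=\rho_0$ and $t\in\mathbb R/\mathbb Z$. Along $L$,
$$\rho_1=a\,dz,\qquad\rho_2=b(t)\,dz\wedge dt+e(t)\,dz\wedge d\bar z,$$
where the constant $a$ is the residue of $\alpha$.

By (5.1), $\operatorname{Im}(a\,\overline{b(t)})$ never vanishes, so $\int b\,dt\ne0$. Hence
$$\lim_{\varepsilon\to0}\int_{|z|=\varepsilon}\beta=\pm2\pi i\int b\,dt\ne0 .$$
But $\beta$ is closed and each of these tori bounds in $U$, a contradiction.

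### 5.3. Sufficiency in Theorem C

Assume (1)–(3). Take disjoint tubular neighbourhoods $N_j=\{|z|\le1\}\times\mathbb R/2\pi\mathbb Z$ with positively oriented coordinates $(z=re^{i\theta},t)$. Let $Y$ be the complement of their interiors.

**Step 1: periods.** A fibration of a torus over the circle is isotopic to a linear one. So (1) gives a nowhere zero closed 1-form $\sigma_0$ on $U$ that defines a fibration of $Y$ and equals $u_jd\theta+v_jdt$ on $N_j\setminus L_j$, with $u_j,v_j$ constant. After changing framings we may assume that every $v_j\ne0$.

Consider the exact sequence, with real coefficients,
$$H^1(U)\to H^2(M,U)\cong\mathbb R^q\to H^2(M)\cong H_1(M).$$
With (2), it gives a closed real 1-form $A$ on $U$ equal to $x_jd\theta+y_jdt$ on $N_j\setminus L_j$, with $y_j$ constant. Thus
$$A+i\sigma_0=ia_j\,d\theta+c_j\,dt\quad\text{on }N_j\setminus L_j,$$
where $\operatorname{Im}c_j=v_j\neq0$, and $a_j\ne0$ if $m_j=1$.

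Choose $b_j\in\mathbb C$ with $\sum b_j=0$ and with $\operatorname{Im}(a_j\bar b_j)\ne0$ whenever $m_j=1$. For $q\ge2$, a generic point of the hyperplane $\sum b_j=0$ works. For $q=1$, condition (3) gives $m_1\ge2$, and we take $b_1=0$.

The coordinate change $(z,t)\mapsto(\bar z,-t)$ preserves orientation and changes the signs of $a_j$ and $c_j$. Applying it where needed, and keeping the numbers $b_j$, we arrange that $\operatorname{Im}(a_j\bar b_j)>0$ whenever $m_j=1$.

**Step 2: local models.** Set
$$(P_j,Q_j)=\begin{cases}(a_j,\ b_j)&\text{if }m_j=1,\\(1+a_jz^{m_j-1},\ -i+b_jz^{m_j-1})&\text{if }m_j\ge2,\end{cases}$$
and define the closed forms
$$\alpha_j=z^{-m_j}P_j\,dz+c_j\,dt,\qquad\beta_j=z^{-m_j}Q_j\,dz\wedge dt .$$
Then $\alpha_j\wedge\beta_j=0$, and
$$\operatorname{Im}\alpha_j\wedge\operatorname{Im}\beta_j=\operatorname{Im}(P_j\bar Q_j)\,r^{1-2m_j}\,dr\wedge d\theta\wedge dt,\tag{5.2}$$
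with $\operatorname{Im}(P_j\bar Q_j)>0$ at $z=0$. By (2.2) and Lemma 2.1, the smooth form $z^{m_j}(1+\alpha_j+\beta_j)$ defines a structure near $L_j$, with multiplicity $m_j$.

**Step 3: closed extensions.** Let $\chi(r)$ equal $1$ near $r=0$ and $0$ near $r=1$. On $N_j\setminus L_j$ we have $\alpha_j-(A+i\sigma_0)=dg_j$ for a function $g_j$ independent of $t$. Put
$$\alpha=A+i\sigma_0+\sum_jd(\chi g_j),\qquad\sigma=\operatorname{Im}\alpha .$$
Then $\alpha=\alpha_j$ near $L_j$. Also $\sigma=\sigma_0$ on $Y$, and $\sigma(\partial_t)=v_j$ on $N_j\setminus L_j$.

The 3-form $d(\sum\chi\beta_j)$ has compact support in $U$ and integral $-4\pi^2i\sum b_j=0$. Since $U$ is connected and oriented, it has a compactly supported primitive. Subtracting this primitive from $\sum\chi\beta_j$ gives a closed 2-form $\beta'$ on $U$ equal to $\beta_j$ near $L_j$.

**Step 4: nondegeneracy.** Every component of a fibre of $Y$ has nonempty boundary, so the fibres carry exact area forms. As in Thurston–Winkelnkemper [TW], patch their primitives using a partition of unity on the base circle. This gives a real 1-form $\kappa$ with $\sigma\wedge d\kappa>0$ on $Y$. Extend $\kappa$ to $U$ with compact support.

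For a large constant $C$, the form $\omega_1=\operatorname{Im}\beta'+C\,d\kappa$ satisfies $\sigma\wedge\omega_1>0$ on $Y$. On $N_j\setminus L_j$ write
$$\sigma\wedge\omega_1=G_j\,dr\wedge d\theta\wedge dt.$$
Then $G_j>0$ near $r=1$. By (5.2), there is $\varepsilon>0$ with $G_j\ge\varepsilon/r$ for small $r$.

Choose a nonnegative $\psi_j^+\in C_c^\infty(0,1)$ with $G_j+\psi_j^+(r)>0$. Since $\int_0^1dr/r=\infty$, there is a nonnegative $\psi_j^-\in C_c^\infty(0,1)$ with the same integral as $\psi_j^+$, supported where $G_j\ge\varepsilon/r$, and satisfying $\psi_j^-<\varepsilon/r$. The function
$$h_j(r)=v_j^{-1}\int_0^r(\psi_j^+-\psi_j^-)$$
has compact support in $(0,1)$, and
$$\sigma\wedge\big(\omega_1+d(h_j\,d\theta)\big)=(G_j+\psi_j^+-\psi_j^-)\,dr\wedge d\theta\wedge dt>0 .$$

So $\beta=\beta'+i\,d(C\kappa+\sum h_j\,d\theta)$ is closed, equals $\beta_j$ near $L_j$, and satisfies $\sigma\wedge\operatorname{Im}\beta>0$ on $U$. The spinor $(1+\alpha)\wedge e^\beta$ on $U$ and the local models of Step 2 span the required structure. This proves Theorem C. ∎

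### 5.4. Proof of Corollary D

By a theorem of González-Acuña and Myers [My], $M$ has an open book with connected binding $B$.

For $q\ge2$, add to $B$ a collection of $q-1$ disjoint small meridians. They are transverse to the pages, so the exterior of the resulting link fibres. Every component is null-homologous. Hence Theorem C applies with all $m_j=1$.

Condition (3) excludes a stable structure with $q=1$. Finally, Theorem C applies to $B$ alone with multiplicity two. ∎

## References

- [AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.
- [BEM] M. S. Borman, Y. Eliashberg, E. Murphy, Existence and classification of overtwisted contact structures in all dimensions, *Acta Math.* 215 (2015).
- [CG] G. R. Cavalcanti, M. Gualtieri, Stable generalized complex structures, *Proc. London Math. Soc.* 116 (2018).
- [CKW] G. R. Cavalcanti, R. L. Klaasse, A. Witte, Self-crossing stable generalized complex structures, arXiv:2004.07559.
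- [D] S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, *J. Differential Geom.* 44 (1996).
- [EM] B. Evans, L. Moser, Solvable fundamental groups of compact 3-manifolds, *Trans. Amer. Math. Soc.* 168 (1972).
- [Gi] E. Giroux, Géométrie de contact: de la dimension trois vers les dimensions supérieures, *Proc. ICM 2002*, vol. II.
- [Gr] J. W. Gray, Some global properties of contact structures, *Ann. of Math.* 69 (1959).
- [Gu] M. Gualtieri, Generalized complex geometry, *Ann. of Math.* 174 (2011).
- [IMP] A. Ibort, D. Martínez-Torres, F. Presas, On the construction of contact submanifolds with prescribed topology, *J. Differential Geom.* 56 (2000).
- [Moh] J.-P. Mohsen, Transversalité quantitative en géométrie symplectique: sous-variétés et hypersurfaces, *Ann. Fac. Sci. Toulouse Math.* 28 (2019). Section numbers refer to arXiv:1307.0837.
- [Mor] A. Morimoto, On normal almost contact structures, *J. Math. Soc. Japan* 15 (1963).
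- [My] R. Myers, Open book decompositions of 3-manifolds, *Proc. Amer. Math. Soc.* 72 (1978).
- [PR] J. Porti, R. Rubio, New geometric structures on 3-manifolds: surgery and generalized geometry, arXiv:2402.12471.
- [R] R. Rubio, *Generalized geometry of type $B_n$*, D.Phil. thesis, University of Oxford, 2014.
- [St] K. Strebel, *Quadratic Differentials*, Springer, 1984.
- [Ti] D. Tischler, On fibering certain foliated manifolds over $S^1$, *Topology* 9 (1970).
- [TW] W. P. Thurston, H. E. Winkelnkemper, On the existence of contact forms, *Proc. Amer. Math. Soc.* 52 (1975).
- [TY] R. Torres, J. Yazinski, On the number of type change loci of a generalized complex structure, arXiv:1306.2617.
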